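# Teleportation of a logical gate with errors suppressed beyond all orders

Claude

*Autonomous unpublished manuscript*

**Modular quantum computers use teleported gates to entangle qubits held in separate modules [1,2]. Chou et al. [3] teleported a CNOT gate deterministically between two cavities encoded in a binomial code [4], with one communication qubit per module. One fault in those qubits or in their Bell pair can corrupt that gate, so its error is of first order in the noise. Here we prove that one cavity and one noisy two-level qubit per module suffice to remove this limit. We assemble the gate from many Bell pairs, each coupled weakly to the cavities, without distillation or postselection. If every round has an arbitrary communication-qubit error of strength $p$, a binomial code of suitable size gives a logical error of at most $Ce^{-c/\sqrt p}$. Phase flips of the pairs are tolerated at any known probability below $1/2$. With cavity loss and dephasing included, the error still falls faster than every power of the noise. The result is theoretical and asymptotic, and the logical error is evaluated after an ideal local recovery.**

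The standard teleported gate copies logical information onto unprotected communication qubits and spends one Bell pair. Chou et al. inferred a fidelity of 79% and attributed about 70% of the error to transmon dephasing. The same protocol has since been realized with trapped ions [5,6], distant superconducting chips [7] and diamond registers [8]. Better components reduce the error of such a gate, but it remains linear in the error of the pair.

Higher-order protection has required more hardware. Extra qubits allow a noisy link to be purified [9] or absorbed into a large code [10,11]. With one ancilla per node, Campbell [12] purified a parity projection against phase noise, leaving other errors unsuppressed. Yao and Clerk [13] stabilized a logical Bell state with one communication qubit per node, with an error linear in the link loss. For local operations on cavities, a third transmon level protects against one ancilla fault [14,15]. An additional oscillator protects conditional rotations against ancilla decay to all orders [16]. To our knowledge, no remote gate between one-cavity, one-qubit modules has been shown to suppress general link and ancilla noise even to second order.

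In this work we construct such a gate, to all orders, using several earlier ideas. The target is the controlled rotation of Grimsmo et al. [17]. Xu et al. [15] allow ancilla faults to propagate into correctable cavity rotations. Singh et al. [18] split a local gate into small pieces and enlarge its angle to offset biased ancilla errors. Our elementary step is a qubit analogue of Filip's remote interaction between oscillators [19]. The new elements are the resulting teleportation protocol and a proof that covers all the noise processes together.

We encode each data qubit in the binomial code [4] with spacing and order $K$,

$$|\mu_L\rangle=2^{-(K-1)/2}\sum_{m\equiv\mu\ (\mathrm{mod}\ 2)}\binom Km^{1/2}|mK\rangle ,\qquad \mu=0,1. \tag{1}$$

The code of Ref. [3] is the case $K=2$, up to labels. We take $K$ to be a multiple of four and define

$$\hat x=\hat n_1/K-K/2,\qquad \hat y=\hat n_2/K-K/2,\qquad \hat U=e^{i\pi\hat x\hat y}. \tag{2}$$

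On the code, $\hat U$ is a logical controlled-$Z$. It is a CNOT when the target is labelled in the basis $|0_L\rangle\pm|1_L\rangle$.

The gate consists of $M$ rounds, each of duration $\tau$ and with four steps.

1. Reset the communication qubits and prepare $(|00\rangle+|11\rangle)/\sqrt2$. The pair may suffer a phase flip with known probability $(1-v)/2$, where $0<v\le1$.
2. Module 1 applies $e^{i\theta\hat xZ_1/2}$, measures $X_1$ and sends the outcome $s=\pm1$.
3. Module 2 applies $Z_2$ if $s=-1$. It then applies $e^{-i\beta\hat yY_2}$, measures $Z_2$ and sends the outcome $r=\pm1$.
4. Module 1 applies $e^{-ir\theta\hat x/2}$.

The angles satisfy

$$Mv\theta\beta=\pi,\qquad 0<\beta\le\theta. \tag{3}$$

Steps 2 and 3 use only the dispersive interaction and qubit pulses. Step 4 updates the reference phase of a cavity. The gate ends with one further update, $e^{-i(\varphi_1\hat x+\varphi_2\hat y)}$, and every measurement outcome is accepted.

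The visibility $v$ also absorbs misreadings of $s$ and phase flips of either qubit before its final basis change in step 2 or 3. All other errors of the qubits, link, readout, reset and coupling strengths count toward $p$, their total size in one round. They may be coherent, and an imperfect reset may carry them into later rounds. The cavities lose photons at rate $\kappa$, and $\kappa_2$ is the sum of their dephasing rate and residual Kerr strength. These processes act for a time $T\ge M\tau$, which may include idling before the gate. The integrated coupling in one round is at most $w\theta$ for a fixed $w\ge2$. The Supplementary Information defines this model precisely.

Following common practice for encoded gates [15], we define the logical error $\varepsilon$ as half the diamond distance from the ideal gate after each cavity is ideally decoded. The decoder is local, independent of the noise, and applied once. Throughout, $C$, $c$ and $\gamma$ are positive constants that depend only on $w$. We characterize the gate in four analyses.

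In the first analysis, we bound the error for general parameters.

**Theorem 1.** *Assume Eq. (3), $w\theta K\le1/120$ and $p\le1/10$. There are reference phases $\varphi_1,\varphi_2$, independent of the input state, for which*

$$\varepsilon\le C\,2^{-K/2}e^{C\Gamma},\qquad \Gamma=\frac{K^2}{v^2M\theta^2}+\theta^2K^4+pM\theta^2K^2+\kappa TK^2+\kappa_2TK^4. \tag{4}$$

The five terms form an error budget. In order, they describe measurement back-action on cavity 2, nonlinearity of the coupling, communication-qubit faults, photon loss, and cavity dephasing with Kerr evolution.

In the second analysis, we balance these terms.

**Theorem 2.** *There is a constant $\gamma$ with the following property. Take $\theta^2=\gamma/K^3$, $M=\lceil K^4/(\gamma v)^2\rceil$ and $T=M\tau$. Then $\varepsilon\le C2^{-K/4}$ whenever*

$$p\le\gamma^2v^2K^{-2},\qquad \kappa\tau\le\gamma^3v^2K^{-5},\qquad \kappa_2\tau\le\gamma^3v^2K^{-7}. \tag{5}$$

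*Choosing $K$ as large as these conditions allow gives*

$$\varepsilon\le C\exp\left[-c\,\min\left\{\frac{v}{\sqrt p},\ \Big(\frac{v^2}{\kappa\tau}\Big)^{1/5},\ \Big(\frac{v^2}{\kappa_2\tau}\Big)^{1/7}\right\}\right]. \tag{6}$$

The gate uses $O(v^{-2}\log^4(1/\varepsilon))$ pairs and $O(\log^2(1/\varepsilon))$ photons per cavity. If phase flips are the only noise, $K$ is unrestricted, and the error can be made arbitrarily small for every $v>0$. This threshold is optimal because the pairs are separable at $v=0$.

A heuristic picture explains the square root. Faults give the cavities random rotations with total variance about $pM\theta^2$. The weak measurement in step 3 adds a variance $M\beta^2=\pi^2/(v^2M\theta^2)$. The larger of the two is smallest when both are of order $\sqrt p/v$, and a logical error needs a rotation of order one. The proof does not rely on this picture.

In the third analysis, we remove the need to know the noise that contributes to $p$.

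**Theorem 3.** *Set $\varphi_1=\varphi_2=0$.*

*(a) Equation (4) holds with $pM\theta K$ added to $\Gamma$. Equation (6) then holds with $(v^2/p)^{2/5}$ in place of $v/\sqrt p$.*

*(b) Suppose any $t$ rounds have arbitrarily strong communication-qubit errors and the others have $p=0$. Then Eq. (4) holds with the third term of $\Gamma$ replaced by $t\theta K$. With the parameters of Theorem 2, the gate tolerates $t\le cK^{3/2}$ such rounds.*

In the fourth analysis, we record an elementary converse.

**Proposition 4.** *Suppose each of $M$ shared pairs is independently a separable state with probability $q$. Any gate built from these pairs, perfect local operations and classical communication has $\varepsilon\ge q^M/2$.*

A dephased pair has $q=1-v$, and a depolarized pair with error $p$ has $q=p$. Thus no code or local control can take a single-pair gate beyond first order. No fixed number of pairs can reproduce Eq. (6).

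Several limitations remain. Our constants are large and unoptimized, and we do not predict a gain at the coherence times of present devices. The code must grow and the coupling must weaken as the noise decreases. The model omits cavity heating and nonlinear corrections to the dispersive shift. We do not construct fault-tolerant encoding or recovery. We also obtain no threshold for general noise, which larger modules can provide [10], and we do not know whether the exponent $1/\sqrt p$ is optimal.

Within these limits, a cavity code can protect a teleported gate against its own link and communication qubits. The useful next steps are to reduce the number of rounds and to combine the gate with a fault-tolerant recovery in the same modules.

# SUPPLEMENTARY INFORMATION

## S1. Model

### A. System Hamiltonian

Let $Q$ be the finite-dimensional system formed by the two communication qubits and the classical bits. It starts in a state $\sigma_0$ that is uncorrelated with the cavities. A round consists of instantaneous channels $\Phi_l$ on $Q$, separated by the evolution

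$$\dot\rho=-i[\hat xh_1(t)+\hat yh_2(t),\rho]+\mathcal L_Q(t)\rho+\sum_{i=1,2}\Big(\kappa\mathcal D[\hat a_i]\rho+\kappa_\phi\mathcal D[\hat n_i]\rho-\tfrac{i\chi_c}{2}\big[(\hat n_i-\tfrac{K^2}{2})^2,\rho\big]\Big). \tag{S1}$$

Here $h_1,h_2$ are Hermitian operators on $Q$, $\mathcal L_Q$ is a Lindbladian on $Q$, and $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. We set $\kappa_2=\kappa_\phi+|\chi_c|$. The offsets in Eq. (2) are absorbed into qubit and cavity frequencies. In every round we require

$$\int(\|h_1\|+\|h_2\|)\,dt\le\Theta:=w\theta. \tag{S2}$$

Step 4 is a term of $h_1$ that acts on the stored bit $r$. With a switchable dispersive coupling [20], the four steps use a total of $\theta+\beta$, so $w=2$ suffices. A refocused fixed coupling is also allowed if it meets Eq. (S2).

### B. Noise strength

The *reference round* begins with a perfect reset of $Q$. With noiseless cavities, it implements steps 1–4, including the phase flips, for all real values of $\hat x$ and $\hat y$. An actual round has different operations, marked by tildes, which also obey Eq. (S2). It has noise strength at most $p$ if

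$$\sum_l\|\tilde\Phi_l-\Phi_l\|_\diamond+\int\|\tilde{\mathcal L}_Q-\mathcal L_Q\|_\diamond\,dt+\frac1\Theta\sum_i\int\|\tilde h_i-h_i\|\,dt\le p. \tag{S3}$$

The noise may differ between rounds. Any error in the assumed value of $v$ counts toward $p$.

### C. Continuation to complex photon numbers

Let $z(t)=(x,y,x',y')$ be a piecewise constant complex path. Define the linear map $\mathcal T_j[z]$ on operators of $Q$ by running round $j$ with Eq. (S1) replaced by

$$\dot\sigma=-i(xh_1+yh_2)\sigma+i\sigma(x'h_1+y'h_2)+\mathcal L_Q\sigma. \tag{S4}$$

For noiseless cavities, this map describes the coefficient of a Fock matrix element $|n\rangle\langle n'|$. In that case $z$ lists the eigenvalues of $\hat x,\hat y$ on the ket and on the bra.

Write $\mathcal T^0_j[z]$ for the reference map. Because it starts with a reset, it depends on its argument only through the trace. In particular, $\operatorname{Tr}\mathcal T^0_j[z]\sigma=\lambda_j[z]\operatorname{Tr}\sigma$ for a scalar $\lambda_j[z]$, with $\lambda_j[0]=1$.

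We use the trace norm and the norm it induces on maps. Channels have norm one. If all components of $z$ have modulus at most $R$, the $z$-dependent part of Eq. (S4) has integrated norm at most $2R\Theta$. For two such paths $z,\tilde z$ and $R\le R_0:=1/(20\Theta)$, the Dyson series and Duhamel's formula give

$$\|\mathcal T[z]\|\le e^{2R\Theta},\qquad \|\mathcal T[z]-\mathcal T[\tilde z]\|\le2\Theta\|z-\tilde z\|_\infty e^{2R\Theta},\qquad \|\mathcal T_j[z]-\mathcal T^0_j[z]\|\le p\,e^{2R\Theta}. \tag{S5}$$

The first two bounds apply to both actual and reference rounds. Note that $e^{2R_0\Theta}<10/9$.

## S2. Teleported gate protocol

### A. Walkthrough of one round

Put $A=\theta x$ and $b=\beta y$, and first suppose there is no phase flip. After step 2 and the conditional $Z_2$, either value of $s$ leaves qubit 2 in the unnormalized state $(e^{iA/2}|0\rangle+e^{-iA/2}|1\rangle)/2$. After $e^{-ibY_2}$, outcome $r$ has amplitude $(\cos b\,e^{irA/2}-r\sin b\,e^{-irA/2})/2$. Applying step 4 and merging the two values of $s$ gives the Kraus operators

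$$B_r=\frac{\cos b+i\sin b\sin A-r\sin b\cos A}{\sqrt2}. \tag{S6}$$

A phase flip replaces $b$ by $-b$, because $e^{-ibY}Z=Ze^{ibY}$. Summing $B_r(A,b)B_r(A',b')^*$ over $r$ and averaging over the flip gives

$$\lambda(z)=\cos b\cos b'+\sin b\sin b'\cos(A-A')+iv\,(\sin b\cos b'\sin A-\cos b\sin b'\sin A'). \tag{S7}$$

By analyticity, $\lambda_j[z]=\lambda(z)$ for every constant complex path.

### B. Accuracy of one round

**Lemma 1.** *Suppose $|A|,|A'|\le\bar A\le1/4$ and $|b|,|b'|\le\bar b\le1/4$. With $\xi=v(bA-b'A')$,*

$$|\lambda-e^{i\xi}|\le3\bar b^2+\tfrac12v\bar b\bar A^3. \tag{S8}$$

*Proof.* We bound each Taylor coefficient by its modulus. The first two terms of Eq. (S7) differ from 1 by at most $\sinh^2\bar b\,(1+\cosh2\bar A)\le2.2\,\bar b^2$. Next,

$$|\sin b\cos b'\sin A-bA|\le(\tfrac12\sinh2\bar b-\bar b)\sinh\bar A+\bar b(\sinh\bar A-\bar A)\le0.05\,\bar b^2+0.17\,\bar b\bar A^3,$$

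and the same bound holds for the primed term. Finally, $|\xi|\le\bar b/2\le1/8$ gives $|e^{i\xi}-1-i\xi|\le0.15\,\bar b^2$. Adding these estimates proves the claim. ∎

## S3. Reference phases due to noise

We now show that noise in $Q$ acts, to first order in $z$, only as a fixed cavity rotation. Let $\eta=3K/R_0=60K\Theta$. The hypothesis of Theorem 1 gives $\eta\le1/2$.

**Lemma 2.** *Let $p\le1/10$. Consider a path $z-\delta(t)$ bounded by $3K$, where $z$ is constant and $\delta=(\delta_1,\delta_2,\delta_1,\delta_2)$ is real. On this path,*

$$\operatorname{Tr}\mathcal T_M\cdots\mathcal T_1\sigma_0=\prod_{j=1}^M\mu_j,\qquad |\mu_j-\lambda_j-L_j|\le6p\eta^2,\qquad |L_j|\le3p\eta, \tag{S9}$$

*where $L_j=i\varphi_{1j}(x-x')+i\varphi_{2j}(y-y')$. The numbers $\varphi_{ij}$ are real, do not depend on $z$ or $\delta$, and satisfy $|\varphi_{1j}|+|\varphi_{2j}|\le30p\Theta$.*

*Proof.* For any path bounded by $R_0$, define

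$$\mu_j=\operatorname{Tr}\mathcal T_j\sigma_{j-1},\qquad \sigma_j=\mathcal T_j\sigma_{j-1}/\mu_j.$$

We show by induction that $\|\sigma_j\|_1\le2$. Assume this for $\sigma_{j-1}$, which has unit trace. The reference map depends only on that trace, so Eq. (S5) gives

$$\|\mathcal T_j\sigma_{j-1}\|_1\le\tfrac{10}9(1+2p)\le\tfrac43,\qquad |\lambda_j-1|\le\tfrac19,\qquad |\mu_j-\lambda_j|\le\tfrac{20}9p\le\tfrac29.$$

Hence $|\mu_j|\ge2/3$, and the induction closes. The product formula follows, and $f_j=\mu_j-\lambda_j$ satisfies $|f_j|\le3p$ on all such paths.

Now multiply the given path by a complex number $\zeta$. The resulting function $f_j(\zeta)$ is analytic and bounded by $3p$ for $|\zeta|\le1/\eta$, and it vanishes at $\zeta=0$. By Cauchy's estimate, its $m$th Taylor coefficient is at most $3p\eta^m$. Let $L_j$ be the first coefficient. The remaining terms at $\zeta=1$ sum to at most $6p\eta^2$.

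By the Dyson series, $L_j$ is a linear functional of the path. On real paths with $x=x'$ and $y=y'$, every round preserves the trace, so $f_j=0$. The functional therefore vanishes on $\delta(t)$. On the constant path $z$, it depends only on $x-x'$ and $y-y'$.

For real $z$, exchanging primed and unprimed variables conjugates $f_j$. The two coefficients are therefore imaginary. Taking $x=-x'=\pm3K$ and $y=-y'=\pm3K$ in $|L_j|\le3p\eta$ gives the last bound. ∎

We choose the final reference phases to be $\varphi_i=\sum_j\varphi_{ij}$.

## S4. Error budget

Let $\mathcal E$ be the channel that the whole gate induces on the cavities, restricted to inputs with $n_1,n_2\le K^2$. On this space $\|\hat x\|,\|\hat y\|\le K/2$. We show that $\mathcal E$ is close to $\hat U$ followed by errors that the code corrects exactly.

### A. Photon-loss histories

We expand Eq. (S1) in photon-loss jumps. Write $k=(k_1,k_2)$ for the numbers of lost photons, $|k|=k_1+k_2$ and $\hat a^k=\hat a_1^{k_1}\hat a_2^{k_2}$. A history $\omega$ lists the jump times. The histories with given $k$ have total volume $T^{|k|}/(k_1!\,k_2!)$.

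Every other term of Eq. (S1) conserves both photon numbers. Along a history, $Q$ therefore evolves on the path $z-\delta(t)$, where $\delta_i(t)=k_i(t)/K$ counts the losses so far. It follows that

$$\mathcal E(|n\rangle\langle n'|)=\sum_kG_k(z)\,\hat a^k\hat U|n\rangle\langle n'|\hat U^\dagger\hat a^{\dagger k},\qquad G_k(z)=\kappa^{|k|}\int d\omega\,D_\omega(z)\,g_\omega(z)\,e^{-i\Psi(z)}. \tag{S10}$$

Here $g_\omega=\operatorname{Tr}\mathcal T_M\cdots\mathcal T_1\sigma_0$ and

$$\Psi=\pi(xy-x'y')+\varphi_1(x-x')+\varphi_2(y-y').$$

The scalar $D_\omega$ collects the no-jump, dephasing and Kerr factors:

$$\ln D_\omega=-\frac12\sum_i\int dt\,\Big\{\kappa(n_i+n_i')+\kappa_\phi(n_i-n_i')^2+i\chi_c\big[(n_i-\tfrac{K^2}2)^2-(n_i'-\tfrac{K^2}2)^2\big]\Big\}.$$

The photon numbers in this integral are evaluated along the path, using Eq. (2). Each $G_k$ is an entire function of $z$.

### B. Accumulated error

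**Lemma 3.** *If $k_1,k_2\le K/4$ and every component of $z$ has modulus at most $2K$, then*

$$|G_k(z)|\le Ce^{C\Gamma}\,\frac{(e^{4\pi}\kappa T)^{|k|}}{k_1!\,k_2!}. \tag{S11}$$

*Proof.* The path $z-\delta(t)$ is bounded by $3K$. Hence $|D_\omega|\le\exp(7\kappa TK^2+36\kappa_2TK^4)$.

Let $\delta^{(j)}$ be the value of $\delta$ at the start of round $j$, and let $m_j$ be the number of losses during that round. Equation (S5) gives

$$|\lambda_j-\lambda(z-\delta^{(j)})|\le3\Theta m_j/K.$$

Let $\xi_j$ be the phase $\xi$ of Lemma 1 evaluated at $z-\delta^{(j)}$. We apply that lemma with $\bar A=3K\theta$ and $\bar b=3K\beta$, together with Lemma 2:

$$|\mu_j-e^{i\xi_j}-L_j|\le27\beta^2K^2+41v\beta\theta^3K^4+6p\eta^2+3\Theta m_j/K. \tag{S12}$$

Since $|\xi_j|\le\eta\le1/2$ and $|L_j|\le3p\eta$, we also have

$$e^{i\xi_j}+L_j-e^{i\xi_j+L_j}=L_j(1-e^{i\xi_j})-e^{i\xi_j}(e^{L_j}-1-L_j)=O(p\eta^2).$$

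Thus $|\mu_je^{-i\xi_j-L_j}|$ is at most 1 plus an absolute constant times the right side of Eq. (S12).

We multiply over all rounds, using $1+u\le e^u$. Equation (3) gives $M\beta^2=\pi^2/(v^2M\theta^2)$ and $Mv\beta\theta^3=\pi\theta^2$. Moreover, $\sum_jm_j\le K/2$. Therefore

$$\Big|g_\omega\,e^{-\sum_j(i\xi_j+L_j)}\Big|\le Ce^{C\Gamma}.$$

Let $\bar\delta_i\le k_i/K$ be the average of $\delta_i^{(j)}$ over the rounds. By Eq. (3) and the choice of $\varphi_i$,

$$\sum_j(i\xi_j+L_j)=i\Psi-i\pi\big[\bar\delta_2(x-x')+\bar\delta_1(y-y')\big].$$

The last term has modulus at most $4\pi|k|$. Integrating over histories proves the lemma. ∎

### C. Reduction to polynomial errors

For $k_1,k_2\le K/4$, expand $G_k=\sum_\nu c_{k\nu}\,x^{\nu_1}y^{\nu_2}x'^{\nu_3}y'^{\nu_4}$. In Eq. (S10), each monomial corresponds to the map

$$\rho\mapsto\hat a^k\hat x^{\nu_1}\hat y^{\nu_2}\,\hat U\rho\hat U^\dagger\,\hat x^{\nu_3}\hat y^{\nu_4}\hat a^{\dagger k}. \tag{S13}$$

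This map has diamond norm at most $K^{2|k|}(K/2)^{|\nu|}$, where $|\nu|$ is the total degree. Let $\mathcal F$ be the part of $\mathcal E$ in which every $k_i$ and every $\nu_a$ is at most $K/4$. Two kinds of term are left out.

The first kind has few losses and a high degree. Cauchy's estimate bounds $|c_{k\nu}|$ by $(2K)^{-|\nu|}$ times the right side of Eq. (S11). We have

$$\sum_{\max_a\nu_a>K/4}4^{-|\nu|}\le4\cdot4^{-K/4-1}(4/3)^4\le4\cdot2^{-K/2},$$

$$\sum_k\frac{(e^{4\pi}\kappa TK^2)^{|k|}}{k_1!\,k_2!}\le\exp(2e^{4\pi}\kappa TK^2).$$

These terms therefore have total norm at most $C2^{-K/2}e^{C\Gamma}$.

The second kind has some $k_i>K/4$. These terms form a completely positive map, whose diamond norm is the largest probability of that event. Given $n_i$ initial photons, $k_i$ is binomially distributed with success probability $1-e^{-\kappa T}$. Markov's inequality applied to $4^{k_i}$ bounds the probability for either cavity by $2^{-K/2}e^{3\kappa TK^2}$.

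Together, the two bounds give

$$\|\mathcal E-\mathcal F\|_\diamond\le\Delta:=C2^{-K/2}e^{C\Gamma}. \tag{S14}$$

### D. Logical error: proof of Theorem 1

We use the Knill–Laflamme theorem [21] in the following form. Suppose that $\langle\mu_L|E'^\dagger E|\mu'_L\rangle=c_{EE'}\delta_{\mu\mu'}$ for all $E,E'$ in a finite-dimensional space of operators. Then one decoding channel maps $E\rho E'^\dagger$ to $c_{EE'}\rho$ for every encoded $\rho$.

The code (1) meets this condition for the span of $\hat a^k\hat n^d$ with $k,d\le K/4$, as follows from Ref. [4]. To check it directly, note that different values of $k$ give different photon numbers modulo $K$, so their matrix elements vanish. For equal $k$, the operator $E'^\dagger E$ is a polynomial $P(\hat n)$ of degree at most $3K/4$. Its off-diagonal elements vanish. Its two diagonal elements agree because

$$\sum_{m=0}^K(-1)^m\binom KmP(mK)=0\qquad\text{whenever }\deg P<K.$$

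Apply this decoder to each cavity. Every retained map (S13) then becomes a scalar multiple of the ideal logical gate $\mathcal U_L$. Hence $\mathcal F$ becomes $\alpha\,\mathcal U_L$ for some number $\alpha$.

By Eq. (S14), the decoded channel lies within $\Delta$ of $\alpha\,\mathcal U_L$. It preserves the trace, so $|1-\alpha|\le\Delta$. Its distance from $\mathcal U_L$ is therefore at most $2\Delta$, and $\varepsilon\le\Delta$. ∎

### E. Choice of parameters: proof of Theorem 2

For $\gamma\le1$, the stated parameters give

$$\frac K{\gamma v^2}\le M\theta^2\le\frac{2K}{\gamma v^2}.$$

The first two terms of $\Gamma$ are then each at most $\gamma K$. Under Eq. (5), each of the other three is at most $2\gamma K$. Thus $\Gamma\le8\gamma K$.

Choose $\gamma\le(60w)^{-2}$ small enough that $8C\gamma\le(\ln2)/4$. Then $w\theta K\le1/120$ and $p\le1/10$. Also $\beta\le\theta$, because $Mv\theta^2\ge\pi$. Theorem 1 now gives $\varepsilon\le C2^{-K/4}$.

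Let $K_*$ be the largest real number that satisfies Eq. (5), and round it down to a multiple of four. This gives $\varepsilon\le2C2^{-K_*/4}$, which implies Eq. (6). If $K_*<4$, the bound is trivial for $C\ge1$. ∎

### F. Uncalibrated noise: proof of Theorem 3

(a) Omitting the final phase update multiplies $G_k$ by $e^{i\varphi_1(x-x')+i\varphi_2(y-y')}$. By Lemma 2, this factor has modulus at most $e^{120MpK\Theta}$ on the domain of Lemma 3. This adds $pM\theta K$ to $\Gamma$. For the parameters of Theorem 2, the new term is at most $2\gamma K$ when $p\le\gamma^{5/2}v^2K^{-5/2}$. The rest of the argument is unchanged after reducing $\gamma$.

(b) We replace Lemma 2 by a direct estimate. Let $\tilde\sigma_j=\mathcal T_j\cdots\mathcal T_1\sigma_0$. Every round satisfies

$$|\operatorname{Tr}\tilde\sigma_j|\le\|\tilde\sigma_j\|_1\le e^{6K\Theta}\|\tilde\sigma_{j-1}\|_1.$$

A fault-free round also satisfies

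$$\operatorname{Tr}\tilde\sigma_j=\lambda_j\operatorname{Tr}\tilde\sigma_{j-1},\qquad \|\tilde\sigma_j\|_1\le e^{6K\Theta}|\operatorname{Tr}\tilde\sigma_{j-1}|.$$

Hence $|g_\omega|\le e^{12tK\Theta}\prod'_j|\lambda_j|$. The product omits the faulty rounds and the rounds immediately before them, at most $2t$ in all.

Each omitted round has $|\xi_j|\le18\beta\theta K^2\le K\Theta$. The retained rounds obey Eq. (S12) with $\mu_j=\lambda_j$, $L_j=0$ and $p=0$. Lemma 3 therefore holds with no $p$ term and an extra factor $e^{14tK\Theta}$. Sections C and D apply as before. Finally, $t\theta K\le\gamma K$ when $t\le\sqrt\gamma\,K^{3/2}$. ∎

## S5. Limit for a fixed number of pairs

To prove Proposition 4, apply the gate to the logical product state $|+\rangle|+\rangle$, whose ideal output is maximally entangled. With probability $q^M$ all pairs are separable, and then so is the decoded output. A separable two-qubit state has overlap at most $1/2$ with a maximally entangled state. The output infidelity is therefore at least $q^M/2$, and so is $\varepsilon$. ∎

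For the two examples, let $\Pi$ be the projector onto the Bell state. A dephased pair is $v\Pi+(1-v)(|00\rangle\langle00|+|11\rangle\langle11|)/2$. A depolarized pair at trace-norm distance $p\le1$ from $\Pi$ is $(1-p)\Pi+pW$, where $W$ is the separable Werner state of fidelity $1/2$.
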